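\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\def\T{\mathbb T}
\def\eps{\epsilon}
\DeclareMathOperator{\ran}{Ran}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short route from Toeplitz kernels to geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi,\psi$ be invertible functions in $L^\infty$ of the circle. Andruchow, Chiumiento and Larotonda proved that a geodesic of the Grassmann manifold of $L^2$ joins $\varphi H^2$ to $\psi H^2$ precisely when the Toeplitz operators with symbols $\varphi/\psi$ and $\psi/\varphi$ are injective, and that exactly one such geodesic is then minimal. We give a short proof which needs only Fourier coefficients and the spectral theorem.
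\end{abstract}

\section{Introduction}

Let $H^2\subset L^2$ be the Hardy space of the unit circle. An invertible function $\varphi\in L^\infty$ determines a closed subspace $\varphi H^2$, hence a point of the Grassmann manifold of $L^2$. The main result of Andruchow, Chiumiento and Larotonda \cite[Thm.~3.4]{acl} says that two such points $\varphi H^2$ and $\psi H^2$ are joined by a geodesic if and only if $T_{\varphi\psi^{-1}}$ and $T_{\varphi^{-1}\psi}$ are both injective, and that there is then a unique geodesic of minimal length. This note gives a direct proof of the whole statement.

The proof in \cite{acl} combines several substantial results. The Beurling--Helson theorem and the description of invertible outer functions reduce the problem to unimodular symbols. Andruchow's dimension criterion for geodesics \cite{a14} is then applied, together with Coburn's lemma \cite{coburn}. The criterion rests in turn on Halmos' model for two subspaces \cite{halmos} and on the minimality theorem of Porta and Recht \cite{pr}, while the usual proof of Coburn's lemma needs the boundary uniqueness theorem of F. and M. Riesz. Later accounts of the criterion \cite{a20,a21} express the geodesic through a polar decomposition, but still verify the formula in Halmos' model. Simon \cite{simon} avoids that model for the related problem of interchanging two projections by a unitary; he does not consider geodesics.

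None of these results is assumed here, and the Hilbert space is never split into generic and non-generic parts. We work with the unitary $U=(2Q-1)(2P-1)$, where $P$ and $Q$ project onto the two subspaces. Injectivity of the Toeplitz operators means that $-1$ is not an eigenvalue of $U$. Thus $U$ has exactly one selfadjoint argument of norm at most $\pi$, and this gives existence and uniqueness of the geodesic together. Coburn's lemma is obtained from an inner product of two Fourier series which overlap in a single term.

The individual devices have precedents, and what we offer is the shorter proof they yield together. The logarithm of $U$ is the standard formula when $\|P-Q\|<1$ (see \cite{pr,cpr,acl}), and Davis and Kahan \cite{dk} describe the direct rotation between two subspaces as the principal square root of $U$. Comparison with curves on a sphere is the idea of \cite{pr}. The observation that a geodesic carries $\ran P\cap\ker Q$ into $\ran Q\cap\ker P$ appears in the proof of \cite[Thm.~3.1]{a21}. Lemma \ref{kernel} is the classical wandering vector argument \cite{helson}. Lemma \ref{overlap} is close to Vukoti\'c's proof \cite{vukotic} that the range of a nonzero, non-injective Toeplitz operator contains the polynomials.

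Section 2 fixes notation and lists the facts we take for granted. Section 3 contains three lemmas, followed by the theorem (Theorem \ref{main}) and its proof.

\section{Background}

\noindent\textbf{Hardy spaces.}
Integrals over the unit circle $\T$ are taken with respect to normalized Lebesgue measure. We write $z$ for the identity function of $\T$, $\ip{f}{g}=\int f\ov g$, and $\hat f(n)=\int f z^{-n}$. An integrable function is determined by its Fourier coefficients. The space $H^2$ consists of the $f\in L^2$ with $\hat f(n)=0$ for $n<0$, and $H^2_-$ is its orthogonal complement. If $h$ belongs to $H^\infty=H^2\cap L^\infty$, then $hH^2\subset H^2$. For $\varphi\in L^\infty$, the Toeplitz operator $T_\varphi$ sends $u\in H^2$ to the orthogonal projection of $\varphi u$ onto $H^2$. Thus
$$
\ker T_\varphi=\{\,u\in H^2:\varphi u\in H^2_-\,\}.
$$

\noindent\textbf{Functional calculus.}
We use the bounded Borel functional calculus of a normal operator $N$ (see \cite{rudin}). It respects composition of functions and conjugation by unitaries. The spectral projection of a point $\lambda$ has range $\ker(N-\lambda)$, so $a(N)$ is unchanged if the function $a$ is modified at finitely many points which are not eigenvalues of $N$.

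\medskip

\noindent\textbf{Curves on a sphere.}
A piecewise $C^1$ curve $c$ of unit vectors in a Hilbert space is at least as long as the angle between its endpoints:
\begin{equation}\label{sphere}
\arccos \operatorname{Re}\ip{c(1)}{c(0)}\le\int_0^1\|\dot c(t)\|\,dt.
\end{equation}
To check this familiar fact, put $r=\operatorname{Re}\ip{c}{c(0)}$. Since $\operatorname{Re}\ip{\dot c}{c}=0$, we have $|\dot r|=|\operatorname{Re}\ip{\dot c}{c(0)-rc}|\le\|\dot c\|\sqrt{1-r^2}$. Hence $|\frac{d}{dt}\arccos(\lambda r)|\le\|\dot c\|$ for $0<\lambda<1$. Integrate and let $\lambda\to1$.

\section{Geodesics in the Grassmann manifold of $L^2$}

We regard the Grassmann manifold $Gr$ as the set of orthogonal projections on $L^2$. To $P\in Gr$ corresponds the selfadjoint unitary $\eps_P=2P-1$. An operator $X$ is \emph{co-diagonal} with respect to $P$ if $PXP=(1-P)X(1-P)=0$, or equivalently, if $X\eps_P=-\eps_PX$. Curves are parametrized on $[0,1]$, and a piecewise $C^1$ curve $\gamma$ in $Gr$ has length $L(\gamma)=\int_0^1\|\dot\gamma(t)\|\,dt$. It is \emph{minimal} if no such curve with the same endpoints is shorter. A \emph{geodesic} is a smooth curve $\delta$ whose acceleration has no co-diagonal part, that is, $\ddot\delta(t)$ commutes with $\delta(t)$ for all $t$.

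\begin{rem}\label{geod}
We recall the well-known form of the geodesics \cite{pr,cpr}. Let $\delta$ be a smooth curve starting at $P$, and put $\eps=2\delta-1$. From $\eps^2=1$ we get $\dot\eps\eps=-\eps\dot\eps$. So $\dot\eps\eps$ is antihermitian, anticommutes with $\eps$, and has derivative $\frac12(\ddot\eps\eps-\eps\ddot\eps)$. Therefore $\delta$ is a geodesic exactly when $\dot\eps\eps$ is a constant $2iX$. Solving $\dot\eps=2iX\eps$, we find that the geodesics starting at $P$ are the curves
$$
\eps(t)=e^{2itX}\eps_P,\qquad\text{that is,}\qquad\delta(t)=e^{itX}Pe^{-itX},
$$
with $X$ bounded, selfadjoint and co-diagonal with respect to $P$. We call $X$ the \emph{exponent} of $\delta$. It is determined by $\delta$ and is co-diagonal with respect to every $\delta(t)$. Moreover,
\begin{equation}\label{end}
L(\delta)=\|X\|,\qquad\text{and}\qquad\delta(1)=Q\iff e^{2iX}=\eps_Q\eps_P.
\end{equation}
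\end{rem}

From now on, $\varphi$ and $\psi$ are invertible in $L^\infty$. The subspaces $\varphi H^2$ and $\psi H^2$ are then closed, and we denote their projections by $P_\varphi$ and $P_\psi$. The first two lemmas contain all the function theory we need.

\begin{lem}\label{kernel}
$\varphi H^2\cap(\psi H^2)^\perp=\{0\}$ if and only if $\ker T_{\varphi\psi^{-1}}=\{0\}$.
\end{lem}

\begin{proof}
Since $z\psi H^2$ is a proper closed subspace of $\psi H^2$, it is orthogonal to some unit vector $\theta=\psi h$ with $h\in H^2$. It contains $z^n\theta$ and $z^n\psi$ for $n\ge1$, so
$$
\int z^n|\theta|^2=0,\qquad\int z^n\psi\ov\theta=0\qquad(n\ge1).
$$
The first equations and their conjugates give $|\theta|=1$ a.e. Hence $h=\theta/\psi$ and $1/h=\psi\ov\theta$ are bounded, and the second equations give $1/h\in H^\infty$. Thus $hH^2=H^2$, so that $\varphi H^2=\varphi hH^2$ and $(\psi H^2)^\perp=(\theta H^2)^\perp=\theta H^2_-$. For $u\in H^2$, the function $\varphi hu=\theta\varphi\psi^{-1}u$ lies in $\theta H^2_-$ exactly when $u\in\ker T_{\varphi\psi^{-1}}$. Therefore $\varphi H^2\cap(\psi H^2)^\perp=\varphi h\ker T_{\varphi\psi^{-1}}$.
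\end{proof}

\begin{lem}\label{overlap}
At least one of the spaces $\varphi H^2\cap(\psi H^2)^\perp$ and $\psi H^2\cap(\varphi H^2)^\perp$ is trivial.
\end{lem}

\begin{proof}
Suppose that $f\ne0$ belongs to the first space, and take any nonzero $g=\psi G$ with $G\in H^2$. Note that $F=\ov\psi f$ is a nonzero element of $H^2_-$. Let $m<0$ be the largest index with $\hat F(m)\ne0$, and let $n\ge0$ be the smallest index with $\hat G(n)\neq0$. The Fourier series of $z^{n-m}F$ ends at the index $n$, where that of $G$ begins. Hence
$$
\ip{z^{n-m}f}{g}=\ip{z^{n-m}F}{G}=\hat F(m)\,\ov{\hat G(n)}\ne0.
$$
Since $z^{n-m}f\in\varphi H^2$, the function $g$ is not orthogonal to $\varphi H^2$.
\end{proof}

\begin{lem}\label{short}
A geodesic whose exponent satisfies $\|X\|\le\pi/2$ is minimal.
\end{lem}

\begin{proof}
Let $\gamma$ be a piecewise $C^1$ curve in $Gr$ with the same initial point $P$ and the same endpoint as the geodesic. For a unit vector $f$, the curve $c(t)=\eps_{\gamma(t)}\eps_Pf$ consists of unit vectors and has speed at most $2\|\dot\gamma(t)\|$. By \eqref{end} it runs from $f$ to $e^{2iX}f$, so \eqref{sphere} gives
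$$
\arccos\ip{\cos(2X)f}{f}\le2L(\gamma).
$$
The infimum of $\ip{\cos(2X)f}{f}$ over unit vectors is the least point of the spectrum of $\cos(2X)$. This is $\cos(2\|X\|)$, because $2\|X\|\le\pi$. Therefore $\|X\|\le L(\gamma)$.
\end{proof}

\begin{teo}[Andruchow, Chiumiento and Larotonda]\label{main}
For invertible functions $\varphi,\psi\in L^\infty$, these conditions are equivalent:
\begin{itemize}
\item[i)] $T_{\varphi\psi^{-1}}$ and $T_{\varphi^{-1}\psi}$ are both injective.
\item[ii)] Some geodesic of $Gr$ joins $P_\varphi$ to $P_\psi$.
\item[iii)] Exactly one minimal geodesic of $Gr$ joins $P_\varphi$ to $P_\psi$. It is
$$
\delta(t)=e^{itX}P_\varphi e^{-itX},\qquad t\in[0,1],
$$
where $X=X_{\varphi,\psi}$ is the only selfadjoint operator which is co-diagonal with respect to $P_\varphi$ and $P_\psi$ and satisfies $\|X\|\le\pi/2$ and $e^{iX}P_\varphi e^{-iX}=P_\psi$.
\end{itemize}
\end{teo}

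\begin{proof}
Write $P=P_\varphi$ and $Q=P_\psi$. Lemma \ref{kernel}, applied to $(\varphi,\psi)$ and to $(\psi,\varphi)$, shows that $i)$ is equivalent to
\begin{equation}\label{trivial}
\ran P\cap\ker Q=\ran Q\cap\ker P=\{0\}.
\end{equation}
The implication $iii)\Rightarrow ii)$ is clear.

\medskip

\noindent$ii)\Rightarrow i)$. Let $X$ be the exponent of a geodesic from $P$ to $Q$, and let $f\in\ran P\cap\ker Q$. Then $e^{iX}f\in\ran Q$. Since $X$ anticommutes with $\eps_P$ and $\eps_Pf=f$,
$$
Pe^{iX}f=P\eps_Pe^{iX}f=Pe^{-iX}f=e^{-iX}Qf=0.
$$
So $e^{iX}f\in\ran Q\cap\ker P$, and Lemma \ref{overlap} forces $f=0$. The same argument for the reversed geodesic gives the other half of \eqref{trivial}.

\medskip

\noindent$i)\Rightarrow iii)$. We first check that $-1$ is not an eigenvalue of the unitary $U=\eps_Q\eps_P$. If $Uf=-f$, then $\eps_Pf=-\eps_Qf$, which means $f=Pf+Qf$. The vectors $Pf=(1-Q)f$ and $Qf=(1-P)f$ lie in the two spaces of \eqref{trivial}, so $f=0$.

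Define a Borel function $a$ on $\T$ by $a(e^{2is})=s$ for $|s|<\pi/2$ and $a(-1)=0$, and set
$$
X=a(U).
$$
Then $X$ is selfadjoint and $\|X\|\le\pi/2$. We have $e^{2iX}=U$, because $e^{2ia(w)}=w$ for $w\ne-1$. From $\eps_PU\eps_P=U^*$ and $a(\ov w)=-a(w)$ we get
$$
\eps_PX\eps_P=a(U^*)=-X.
$$
By Remark \ref{geod}, $X$ is the exponent of a geodesic $\delta$ from $P$ to $Q$, and it is co-diagonal with respect to both projections. By Lemma \ref{short}, $\delta$ is minimal.

Finally, let $Y$ be the exponent of any geodesic from $P$ to $Q$ with $\|Y\|\le\pi/2$. This covers every minimal geodesic, since for these $\|Y\|=L(\delta)=\|X\|$. By \eqref{end}, $e^{2iY}=U$, so neither $\pi/2$ nor $-\pi/2$ is an eigenvalue of $Y$. At every other point $s$ of the spectrum of $Y$ we have $a(e^{2is})=s$. Hence $Y=a(e^{2iY})=a(U)=X$, which proves both uniqueness assertions.
\end{proof}

\begin{rem}
The point $-1$ may lie in the spectrum of $U$ without being an eigenvalue, which is why a Borel function is used. Indeed, with $P=P_\varphi$, $Q=P_\psi$ and $X=X_{\varphi,\psi}$,
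$$
4(P-Q)^2=(\eps_P-\eps_Q)^2=2-U-U^*=4\sin^2X.
$$
Thus $-1$ is in the spectrum exactly when $\|P-Q\|=1$, and the proof treats this case together with all the others. The same identity recovers the known value $\|X\|=\arcsin\|P-Q\|$ of the minimal length (compare \cite{brown}).
\end{rem}

\end{document}
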